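\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\K{\mathsf{K}}
\def\LL{\mathcal{L}}
\def\M{\mathcal{M}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}

\title{Colorful circuits in oriented matroids \\ via a trace argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the conic colorful Carath\'eodory theorem for oriented matroids, due to Cho, Lee, and Meunier. It uses the covector axioms, orthogonality, Farkas' lemma, and the trace of one matrix over $\Z_2$. The Topological Representation Theorem, the nerve theorem, Alexander duality, and Meshulam-type lemmas are all avoided. The key step is a Sperner-type lemma for convex sets of covectors.

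With other labelings, the same lemma gives the convex version of the theorem and the colorful theorem for topes of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

B\'ar\'any's colorful Carath\'eodory theorem~\cite{Bar} has the following conic form: {\em If a vector $p\in\R^r$ lies in the conic hull of each of $r$ nonempty sets, then it lies in the conic hull of some $r$ vectors, one taken from each set.} The classical proof minimizes a Euclidean distance. The statement itself involves only signs of linear dependences, so it makes sense in any oriented matroid, where there is no distance to minimize. The few facts about oriented matroids that we need are listed in Section~\ref{sec:om}.

Holmsen~\cite{Hol}, building on work of Kalai and Meshulam~\cite{KM}, extended the convex form of B\'ar\'any's theorem to oriented matroids. The conic form was extended by Cho, Lee, and Meunier~\cite[Theorem~1.1]{CLM}. To state their result, we identify a positive circuit with its support. Given sets $C_1,\dots,C_r$, not necessarily disjoint, we call a set $S$ {\em colorful} if there is an injection $\pi\colon S\to[r]$ with $f\in C_{\pi(f)}$ for all $f\in S$.

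\begin{theorem}\label{thm:conic}
Let $e$ be an element of an oriented matroid of rank $r$, and let $C_1,\dots,C_r$ be positive circuits containing $e$. Then there is a positive circuit $C$ containing $e$ such that $C\setminus\{e\}$ is colorful.
\end{theorem}

B\'ar\'any's statement is the realizable case, with $e$ standing for $-p$.

The proof in~\cite{CLM} rests on a common generalization of the lemmas of Sperner and Meshulam. It is applied to complexes of positive vectors, whose connectivity is obtained from the Topological Representation Theorem, the nerve theorem, and Alexander duality. Blagojevi\'c, Karasev, and Zsigri~\cite{BKZ} later proved a stronger theorem, in which a matroid replaces the colors, by the method of Leray complexes of~\cite{KM,Hol}. Through Farkas' lemma, Theorem~\ref{thm:conic} is also a colorful Helly statement about pseudohalfspaces. It is thus close to the topological colorful Helly theorem of~\cite{KM}, to its algebraic treatment by Fl{\o}ystad~\cite{Flo}, and to the recent proof for good covers of $\R^d$ that Holmsen and Hubard~\cite{HH} base on the HEX lemma. To apply any of these, one must first verify its topological hypotheses for oriented matroids.

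The contribution of this paper is a proof of Theorem~\ref{thm:conic} that works directly with sign vectors and uses none of these results. Think of the covectors that are positive on $e$ as the cells of an affine arrangement of dimension $r-1$. Each circuit $C_i$ provides, for each cell, a closed halfspace missing that cell. We take this halfspace from $C_i$ when the cell has codimension $i-1$. A Sperner-type lemma, proved in Section~\ref{subsec:sperner}, finds a flag of cells whose halfspaces have no common point. The cells of a flag have different dimensions, so these halfspaces come from different circuits, and Farkas' lemma concludes. The details are in Section~\ref{subsec:conic}. Loops, parallel elements, and other degeneracies require no preliminary reduction.

Two more results follow from the same lemma, and neither is needed for Theorem~\ref{thm:conic}. The first is the convex version, which is contained in Holmsen's theorem; see also~\cite[Theorem~1.2]{CLM}. We prove it in Section~\ref{subsec:convex}.

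\begin{theorem}\label{thm:convex}
Given positive circuits $C_1,\dots,C_r$ of an oriented matroid of rank $r-1$, some positive circuit is colorful.
\end{theorem}

The second is the colorful theorem for topes~\cite[Theorem~1.3]{CLM}. Its proof, in Section~\ref{subsec:topes}, combines the lemma with Hall's marriage theorem.

\begin{theorem}\label{thm:topes}
Let $T_1,\dots,T_n$ be topes of a uniform oriented matroid on $n$ elements, and assume that $T_1(e)=\dots=T_n(e)$ for some element $e$. Then the elements can be listed as $e_1,\dots,e_n$ so that some tope $T$ satisfies $T(e_i)=T_i(e_i)$ for all $i\in[n]$.
\end{theorem}

We do not treat the matroid-constrained theorems of~\cite{Hol,BKZ}, nor the two other sufficient conditions for topes found in~\cite{CLM}.

Although we prove them from scratch, our tools are classical. The proof of the lemma is the acyclic carrier construction followed by the Hopf trace formula~\cite[Sections~13 and~22]{Mun}. The former also appears in the proof of the Sperner--Meshulam lemma in~\cite{CLM}, and the latter was applied to posets by Baclawski and Bj\"orner~\cite{BB}. The lemma is a discrete relative of the fixed point theorems of Eilenberg and Montgomery~\cite{EM} and of Browder~\cite{Bro}. The acyclicity of convex sets of covectors is well known, and our induction for it is a variant of the gluing argument of Bandelt, Chepoi, and Knauer~\cite[Proposition~15]{BCK}. Letting the dimension of a cell decide its color is a device familiar from fair division~\cite{Su}. The simplification comes from combining these ideas on the poset of covectors, where the rank directly bounds the size of a flag.

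\section{Background on oriented matroids}\label{sec:om}

\subsection{Covectors and circuits}

Let $\M$ be an oriented matroid on a finite set $E$, and let $\LL\subseteq\{+,-,0\}^E$ be its set of covectors. Signs are ordered by $-<0<+$. The {\em composition} $X\circ Y$ of two sign vectors equals $X(f)$ at $f$ if $X(f)\neq0$, and $Y(f)$ otherwise. We write $X\preceq Y$ if $X(f)\in\{0,Y(f)\}$ for all $f$, and we set $X^0\coloneqq\{f\in E\colon X(f)=0\}$. The {\em topes} are the maximal covectors for $\preceq$.

We use the following four standard facts. The first two are the covector axioms~\cite[Section~4.1]{OM}, and the last two are basic duality~\cite[Sections~3.4 and~3.7]{OM}.

\begin{enumerate}[label=(O\arabic*)]
\item\label{comp} {\em Composition.} The set $\LL$ contains $0$ and is closed under negation and composition.
\item\label{elim} {\em Elimination.} If $X,Y\in\LL$ satisfy $X(f)=+$ and $Y(f)=-$, then some $Z\in\LL$ satisfies $Z(f)=0$ and $Z(g)=(X\circ Y)(g)$ for all $g$ with $\{X(g),Y(g)\}\neq\{+,-\}$.
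\item\label{orth} {\em Orthogonality.} A sign vector $X$ is a covector if and only if, for every circuit $C$, the products $C(f)X(f)$, $f\in E$, either all vanish or include both $+$ and $-$.
\item\label{farkas} {\em Farkas' lemma.} For $e\in E$ and $S\subseteq E\setminus\{e\}$, either there is a positive circuit $C$ with $e\in C\subseteq S\cup\{e\}$, or there is a covector $Y$ with $Y(e)=+$ and $Y(f)\geq0$ for all $f\in S$.
\end{enumerate}

\subsection{Flags and rank}

A {\em flag} is a set of covectors, possibly empty, that is totally ordered by $\preceq$. Let $\rk$ be the rank function of the underlying matroid, and put
\[
h(X)\coloneqq\rk(X^0)+1\qquad\text{for }X\in\LL\,.
\]
Then
\begin{equation}\label{eq:h}
X\prec Y\quad\Longrightarrow\quad h(X)>h(Y)\,.
\end{equation}
Indeed, $Y^0\subsetneq X^0$, and no $f\in X^0\setminus Y^0$ is spanned by $Y^0$: otherwise some circuit would meet the support of $Y$ in $f$ alone, contrary to~\ref{orth}. Hence $h$ is injective on every flag. Taking $X=0$ in~\eqref{eq:h} also shows that $1\leq h(Y)\leq\rk(\M)$ for every nonzero covector $Y$.

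\subsection{Convex sets of covectors}

A sign vector $Z$ is {\em between} $X$ and $Y$ if $\min(X(f),Y(f))\leq Z(f)\leq\max(X(f),Y(f))$ for all $f$. Both $X\circ Y$ and the covector $Z$ of~\ref{elim} are between $X$ and $Y$. We call $Q\subseteq\LL$ {\em convex} if it contains every covector that is between two of its members. Intersections of convex sets are convex. So is the set of covectors $Y$ defined by any one of the conditions $Y(f)\geq0$, $Y(f)\leq0$, $Y(f)=+$, $Y(f)=-$.

\section{Proofs of Theorems~\ref{thm:conic},~\ref{thm:convex}, and~\ref{thm:topes}}

\subsection{Acyclic complexes of covectors}

Simplicial complexes are finite and contain the empty simplex. For a complex $\K$, let $\Z_2[\K]$ be the vector space over $\Z_2$ with basis $\K$; in particular, $\varnothing$ is a basis vector. The linear map defined by $\partial\sigma\coloneqq\sum_{v\in\sigma}(\sigma\setminus\{v\})$ satisfies $\partial\partial=0$. Its kernel consists of the {\em cycles} of $\K$ and its image of the {\em boundaries}. We call $\K$ {\em acyclic} if every cycle is a boundary. The next lemma collects two textbook facts.

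\begin{lemma}\label{lem:basic}
{\rm(a)} If some vertex $v$ satisfies $\sigma\cup\{v\}\in\K$ for all $\sigma\in\K$, then $\K$ is acyclic.

{\rm(b)} If $\K_1$, $\K_2$, and $\K_1\cap\K_2$ are acyclic, then so is $\K_1\cup\K_2$.
\end{lemma}

\begin{proof}
(a) Define a linear map by $s(\sigma)\coloneqq\sigma\cup\{v\}$ if $v\notin\sigma$, and $s(\sigma)\coloneqq0$ otherwise. Then $\partial s+s\partial$ is the identity, so $z=\partial s(z)$ for every cycle $z$.

(b) Write a cycle as $z=z_1+z_2$ with $z_i\in\Z_2[\K_i]$. Then $\partial z_1=\partial z_2$ is a cycle of $\K_1\cap\K_2$, so it equals $\partial w$ for some $w\in\Z_2[\K_1\cap\K_2]$. Each $z_i+w$ is a cycle of $\K_i$, hence a boundary, and their sum is $z$.
\end{proof}

For $Q\subseteq\LL$, let $\Delta(Q)$ be the simplicial complex of all flags contained in $Q$. Note that $\Delta(Q)\cap\Delta(Q')=\Delta(Q\cap Q')$.

\begin{lemma}\label{lem:acyclic}
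If $m\geq1$ convex sets $Q_1,\dots,Q_m$ have a common member, then $\Delta(Q_1)\cup\dots\cup\Delta(Q_m)$ is acyclic.
\end{lemma}

\begin{proof}
We first treat a single nonempty convex set $Q$, by induction on $|Q|$. Suppose that no element receives both signs $+$ and $-$ from members of $Q$. Then the composition of all members of $Q$ is the maximum of $Q$ for $\preceq$, and Lemma~\ref{lem:basic}(a) applies. Suppose instead that an element $f$ receives both signs, and let
\[
Q'\coloneqq\{X\in Q\colon X(f)\geq0\}\,,\qquad Q''\coloneqq\{X\in Q\colon X(f)\leq0\}\,.
\]
The sets $Q'$, $Q''$, and $Q'\cap Q''$ are convex and smaller than $Q$, and they are nonempty by~\ref{elim}. Comparable covectors never have opposite signs at $f$, so $\Delta(Q)=\Delta(Q')\cup\Delta(Q'')$. Induction and Lemma~\ref{lem:basic}(b) show that $\Delta(Q)$ is acyclic.

For $m\geq2$, we use induction on $m$. The complexes $\bigcup_{i<m}\Delta(Q_i)$ and $\Delta(Q_m)$ are acyclic, and so is their intersection $\bigcup_{i<m}\Delta(Q_i\cap Q_m)$. Lemma~\ref{lem:basic}(b) applies again.
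\end{proof}

\subsection{A Sperner-type lemma for covectors}\label{subsec:sperner}

\begin{lemma}\label{lem:sperner}
Let $P$ be a nonempty convex set of covectors. For each $X\in P$, let $Q_X\subseteq P$ be a convex set with $X\notin Q_X$. Then $\bigcap_{X\in\sigma}Q_X=\varnothing$ for some nonempty flag $\sigma\subseteq P$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:acyclic}, for every nonempty flag $\sigma\subseteq P$ the subcomplex
\[
\K_\sigma\coloneqq\bigcup_{X\in\sigma}\Delta(Q_X)
\]
of $\Delta(P)$ is acyclic. Moreover $\sigma\notin\K_\sigma$, because $X\notin Q_X$ for each $X\in\sigma$. Put $\K_\varnothing\coloneqq\{\varnothing\}$, so that $\K_\tau\subseteq\K_\sigma$ whenever $\tau\subseteq\sigma$.

Let $V\coloneqq\Z_2[\Delta(P)]$. We define a linear map $\varphi\colon V\to V$ such that, for all $\sigma\in\Delta(P)$,
\[
\varphi(\sigma)\in\Z_2[\K_\sigma]\qquad\text{and}\qquad\partial\varphi(\sigma)=\varphi(\partial\sigma)\,.
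\]
Start with $\varphi(\varnothing)\coloneqq\varnothing$. Let $\sigma\neq\varnothing$, and assume that $\varphi$ is defined on all smaller flags. Then $\varphi(\partial\sigma)$ lies in $\Z_2[\K_\sigma]$, and it is a cycle since $\partial\varphi(\partial\sigma)=\varphi(\partial\partial\sigma)=0$. It is therefore the boundary of an element of $\Z_2[\K_\sigma]$, which we take as $\varphi(\sigma)$.

We compute the trace of $\varphi$ in two ways. In the basis $\Delta(P)$, the diagonal entry at $\varnothing$ is $1$, and the entry at any other $\sigma$ is $0$ because $\sigma\notin\K_\sigma$. Thus $\tr\varphi=1$. On the other hand, $\varphi$ commutes with $\partial$, so it preserves $W\coloneqq\ker\partial$. As $\Delta(P)$ is acyclic by Lemma~\ref{lem:acyclic}, the map $\partial$ induces an isomorphism $V/W\to W$, and this isomorphism commutes with $\varphi$. Hence $\varphi$ has the same trace on $V/W$ as on $W$, and $\tr\varphi=2\tr(\varphi|_W)=0$ in $\Z_2$. This is a contradiction.
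\end{proof}

\subsection{Proof of Theorem~\ref{thm:conic}}\label{subsec:conic}

\begin{proof}[Proof of Theorem~\ref{thm:conic}]
If $\{e\}$ is a positive circuit, we are done. Otherwise, the convex set $P\coloneqq\{X\in\LL\colon X(e)=+\}$ is nonempty, by~\ref{farkas} with $S=\varnothing$.

Let $X\in P$. Then $h(X)\in[r]$, and $X$ is positive on the element $e$ of the positive circuit $C_{h(X)}$. By~\ref{orth}, we can choose $\lambda(X)\in C_{h(X)}\setminus\{e\}$ on which $X$ is negative. The convex set
\[
Q_X\coloneqq\{Y\in P\colon Y(\lambda(X))\geq0\}
\]
does not contain $X$.

Take the flag $\sigma$ given by Lemma~\ref{lem:sperner}, and let $S\coloneqq\{\lambda(X)\colon X\in\sigma\}$. Since $h$ is injective on $\sigma$, the set $S$ is colorful. Since $\bigcap_{X\in\sigma}Q_X$ is empty, no covector is positive on $e$ and nonnegative on $S$. By~\ref{farkas}, there is a positive circuit $C$ with $e\in C\subseteq S\cup\{e\}$, and $C\setminus\{e\}\subseteq S$ is colorful.
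\end{proof}

\subsection{Proof of Theorem~\ref{thm:convex}}\label{subsec:convex}

For the convex version, open halfspaces take the place of closed ones.

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Take $P\coloneqq\LL$. As the rank is $r-1$, we have $h(X)\in[r]$ for every covector $X$, including $0$. By~\ref{orth}, we can choose $\lambda(X)\in C_{h(X)}$ on which $X$ is not positive. Lemma~\ref{lem:sperner}, applied to the sets $Q_X\coloneqq\{Y\in\LL\colon Y(\lambda(X))=+\}$, gives as before a nonempty colorful set $S$ such that no covector is positive on all of $S$.

If $S$ contained no positive circuit, then~\ref{farkas} would give, for each $f\in S$, a covector that is positive on $f$ and nonnegative on $S$. The composition of these covectors would be positive on all of $S$. So $S$ contains a positive circuit.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:topes}}\label{subsec:topes}

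We use Hall's theorem~\cite{Hall}: a bipartite graph with $n$ vertices on each side has a perfect matching if every subset $J$ of one side has at least $|J|$ neighbors.

\begin{proof}[Proof of Theorem~\ref{thm:topes}]
The case of rank $0$ is trivial. In positive rank there are no loops, so the topes are the covectors with full support. Negating all the $T_i$ if necessary, we assume that they belong to $P\coloneqq\{X\in\LL\colon X(e)=+\}$.

Uniformity is needed only for the following remark: every sign vector $T$ with $T\succeq X$ for some $X\in P$ is a covector. Indeed, the support of a circuit $C$ has full rank, whereas $X^0$ does not. So the products $C(f)X(f)$ do not all vanish, and by~\ref{orth} they include both signs. The same then holds for the products $C(f)T(f)$.

For $X\in P$, let $G_X$ be the bipartite graph joining $f\in E$ to $i\in[n]$ when $X(f)\in\{0,T_i(f)\}$. Suppose that some $G_X$ has a perfect matching, and call $e_i$ the element matched to $i$. The sign vector defined by $T(e_i)\coloneqq T_i(e_i)$ has full support and satisfies $T\succeq X$, so it is the required tope.

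Assume, for a contradiction, that no $G_X$ has a perfect matching. For $J\subseteq E$, let $d_X(J)$ be $|J|$ minus the number of neighbors of $J$ in $G_X$. Choose $J_X$ maximizing $d_X$. By Hall's theorem $d_X(J_X)>0$, so we can pick $\lambda(X)\in J_X$. We have $X(\lambda(X))\neq0$, since otherwise $J_X$ would have $n$ neighbors. Hence the convex set
\[
Q_X\coloneqq\{Y\in P\colon Y(\lambda(X))=-X(\lambda(X))\}
\]
does not contain $X$. By Lemma~\ref{lem:sperner}, there are $X_1\prec\dots\prec X_k$ in $P$ with $Q_{X_1}\cap\dots\cap Q_{X_k}=\varnothing$.

Put $U_j\coloneqq J_{X_1}\cup\dots\cup J_{X_j}$. Each $d_X$ satisfies $d_X(A\cup B)+d_X(A\cap B)\geq d_X(A)+d_X(B)$, so the maximality of $J_X$ gives $d_X(A\cup J_X)\geq d_X(A)$ for all $A\subseteq E$. Moreover, $G_{X_j}$ is a subgraph of $G_{X_{j-1}}$. Therefore
\[
d_{X_j}(U_j)\geq d_{X_j}(U_{j-1})\geq d_{X_{j-1}}(U_{j-1})\qquad\text{for }2\leq j\leq k\,,
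\]
and $d_{X_k}(U_k)\geq d_{X_1}(J_{X_1})>0$. Some $i\in[n]$ is thus not a neighbor of $U_k$ in $G_{X_k}$, which means that $T_i(f)=-X_k(f)$ for all $f\in U_k$. For $f=\lambda(X_j)$ we have $X_j(f)\neq0$, so $X_k(f)=X_j(f)$. It follows that $T_i$ belongs to every $Q_{X_j}$, a contradiction.
\end{proof}

\end{document}
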